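\documentclass[onecolumn,letterpaper]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\operatorname{I}}
\newcommand{\wcr}{\omega_{\rm cr}}
\newcommand{\wci}{\omega_{\rm ci}}
\newcommand{\wqr}{\omega_{\rm qr}}
\newcommand{\wqi}{\omega_{\rm qi}}

\begin{document}
\title{On the Largest Erasure and Quantum Advantages\\ in Single-System Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Single-system games compare classical with quantum gates, and reversible with irreversible ones, on a memory of fixed dimension $d$. For $d=2$, Coiteux-Roy and Wolf showed that an erasure advantage and a quantum advantage can each occur without the other. We prove that this remains true when the advantage is as large as the dimension permits. In the Retraction Game, erasure multiplies the win rate by $\Theta(\sqrt{d/\log d})$ and quantum gates gain exactly nothing. In the EI-KV* game, quantum gates multiply it by $\Theta(d/\log^2 d)$ and erasure gains exactly nothing. Both orders are optimal. Erasure can be worth more to quantum players than to classical ones: Its largest advantage is then $\Theta(\sqrt d)$. Together, these results give the order of the largest gap between any two of the four gate sets. We end by showing that the known criterion for erasure immunity extends to qubits, and fails in every higher dimension.
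\end{abstract}

\section{Introduction To Single-System Games: Beyond One Bit}
In a single-system game, Alice and then Bob apply input-dependent gates to one system, and a fixed measurement produces their answer. The first example is the CHSH* game of Henaut {\it et al.}~\cite{henaut}, played on a bit or a qubit. Permutations win it with probability $3/4$, unitaries reach Tsirelson's bound, and erasure wins it always.

Coiteux-Roy and Wolf~\cite{crw} showed that the two resources are independent. Their 32-Game has a quantum advantage and no erasure advantage, while their B32-Game has an erasure advantage and no quantum advantage. They also proved that erasing a classical bit is useless when Bob's input alone favours neither answer. They left open the quantum case of this criterion, and the case of more than two outputs.

Catani {\it et al.}~\cite{catani} later found a qubit game in which erasure creates a quantum advantage, and Divi\'anszky {\it et al.}~\cite{divianszky} related the gap between qubits and bits to the Grothendieck constant of order~3. All these gaps are small constants: For $d=2$, a random answer is within a factor $2$ of any strategy. In higher dimensions, quantum and classical messages have been compared when Bob is unrestricted, through the bias of XOR games~\cite{jpv}, through perfect strategies~\cite{cruzeiro}, and through the classical cost of simulation~\cite{large}. Kotowski and Oszmaniec~\cite{ko} showed that general measurements beat projective ones by at most a constant factor, provided that outcomes can be post-processed. That is an irreversible step, and it is the one we study. To our knowledge, no erasure advantage growing with $d$ was known.

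We consider games with a $d$-dimensional system and $d$ possible outputs. We write $\wcr,\wci,\wqr,\wqi$ for the optimal win rates with classical reversible, classical (ir)reversible, quantum reversible and quantum (ir)reversible gates. Our first result makes the independence of Ref.~\cite{crw} unbounded, while keeping its equalities exact (Tab.~\ref{table}).

\begin{theorem}\label{thm1}
For all large $d$ there is a game with
\[ \wcr=\wqr=80\sqrt{\ln d/d}\,,\qquad \wci=\wqi=1\,. \]
For all large powers of two $d$ there is a game with
\[ \wcr=\wci\le 28/d\,,\qquad \wqr=\wqi=(1+o(1))/\ln^2 d\,. \]
\end{theorem}

Our second result shows that these gaps are optimal up to constant factors. It covers all seven ratios of win rates that can exceed~$1$.

\begin{theorem}\label{thm2}
Over all games of dimension $d$ with nonzero win rates, the supremum of
\begin{enumerate}
\item each of $\wci/\wcr$ and $\wci/\wqr$ is $\Theta(\sqrt{d/\log d})$;
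\item $\wqi/\wqr$ is $\Theta(\sqrt d)$;
\item each of $\wqr/\wcr$, $\wqi/\wci$, $\wqr/\wci$ and $\wqi/\wcr$ is $\Theta(d/\log^2 d)$.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c||c|c|c|}
\cline{2-6}
\multicolumn{1}{c|}{} & \multicolumn{2}{c||}{$d=2$, Ref.~\cite{crw}} & \multicolumn{3}{c|}{Large $d$, this work}\\
\hline
Gate Set & B32-Game & 32-Game & Retraction & EI-KV* & Subspace\\
\hline
Classical reversible & $4/5$ & $7/9$ & $80\sqrt{\ln d/d}$ & $\sim 28/d$ & $O(1/\sqrt d)$\\
Classical (ir)reversible & $13/15$ & $7/9$ & $1$ & $\sim 28/d$ & ---\\
Quantum reversible & $4/5$ & $5/6$ & $80\sqrt{\ln d/d}$ & $\sim 1/\ln^2 d$ & $O(1/\sqrt d)$\\
Quantum (ir)reversible & $13/15$ & $5/6$ & $1$ & $\sim 1/\ln^2 d$ & $\ge 0.64$\\
\hline
\end{tabular}
\caption{Optimal win rates. The Retraction Game has the same pattern of equalities as the B32-Game, and EI-KV* has the same pattern as the 32-Game.}\label{table}
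\end{table}

We begin with the two games of Theorem~\ref{thm1} (Secs.~\ref{secR} and~\ref{secKV}). The second builds on the Khot--Vishnoi game~\cite{kv}, for which Buhrman {\it et al.}~\cite{brsw} proved a Bell violation of order $d/\log^2 d$; a prepare-and-measure form of it appears in Ref.~\cite{qkd}. That ratio, and the use of hypercontractivity to reach it, are due to Ref.~\cite{brsw}. What we add is exact immunity to erasure and a matching upper bound for all single-system games.

We then prove the upper bounds of Theorem~\ref{thm2} (Sec.~\ref{secUp}), and give the game that attains $\sqrt d$ (Sec.~\ref{secSub}). Finally, we answer the two open questions of Ref.~\cite{crw} (Sec.~\ref{secBal}). We have not tried to optimize any constant.

\section{Preliminaries: Sets of Gates}
Let $[d]:=\{0,\dots,d-1\}$ and $L:=\ln d$. A game consists of a prior $p_{a,b}$ on a finite set of input pairs, and of a predicate $W^{(m)}_{a,b}\in\{0,1\}$ that tells whether the output $m\in[d]$ wins. The system starts in $\ket0$. Alice applies a gate depending on $a$, Bob applies a gate depending on $b$, and a measurement in the rectilinear basis gives $m$.

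\paragraph{Quantum (Ir)reversible}
All channels are allowed. A strategy amounts to states $\rho_a$, which can be taken pure, and POVMs $(M_{b,m})_{m\in[d]}$. It outputs $m$ with probability $\tr(\rho_aM_{b,m})$.

\paragraph{Quantum Reversible}
The gates are unitary. Equivalently, Alice prepares a unit vector $\varphi_a$, and Bob measures in an orthonormal basis $(e_m)_{m\in[d]}$ depending on $b$.

\paragraph{Classical (Ir)reversible}
Alice writes a message $g(a)\in[d]$ and Bob applies any map $f_b:[d]\to[d]$. In the notation above, $\rho_a=\ketbra{g(a)}$ and $M_{b,m}=\sum_{i:f_b(i)=m}\ketbra{i}$.

\paragraph{Classical Reversible}
In addition, each $f_b$ is a permutation.

\begin{observation}\label{obs}
Shared randomness raises none of the four win rates. To prove $\omega_{\rm X}\le C\omega_{\rm Y}$, it thus suffices to take the output probabilities $P$ of an optimal strategy of type X, and to find randomized strategies $P_i$ of type Y and weights $c_i\ge0$ such that $\sum_ic_i\le C$ and $\sum_ic_iP_i(m|a,b)\ge P(m|a,b)$ for all $a,b,m$.
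\end{observation}

One classical reversible strategy will be used repeatedly. In the {\it blind strategy}, Alice does nothing, and Bob swaps $0$ with an output $m$ drawn with probability $\tr(M_{b,m})/d$.

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Unless stated otherwise, $d$ is larger than a suitable absolute constant.

\begin{lemma}\label{lieb}
Let $X_i$ be finitely many independent random Hermitian $d\times d$ matrices with $\|X_i\|\le1$. Let $\Lambda$ be the largest eigenvalue of $\sum_i(X_i-\E X_i-\E X_i^2)$. Then $\E e^{\Lambda}\le d$. In particular, $\E\Lambda\le L$ and $\Pr(\Lambda>2L)\le1/d$.
\begin{proof}
For a fixed Hermitian $H$, Lieb's theorem gives $\E\tr\exp(H+\sum_iX_i)\le\tr\exp(H+\sum_i\ln\E e^{X_i})$ (Tropp~\cite[Sec.~3]{tropp}). Moreover, $\ln\E e^{X_i}\le\E e^{X_i}-\Id\le\E X_i+\E X_i^2$. Take $H=-\sum_i(\E X_i+\E X_i^2)$ and use the monotonicity of $\tr\exp$.
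\end{proof}
\end{lemma}

\section{Irreversibility Advantage But No Quantum Advantage: The Retraction Game}\label{secR}

\begin{definition}\rm
Let $r:=\lceil\sqrt{d/L}\rceil$ and $\theta:=40\sqrt{L/d}$. In the {\it Retraction Game}, Alice receives $a\in[d]$, Bob receives a map $f:[d]\to[d]$, and the winning output is $f(a)$. A {\it random retraction} is drawn by choosing a uniform set $T\subset[d]$ of size $r$, setting $f(t)=t$ on $T$, and choosing the other values of $f$ independently and uniformly in $T$. There are three types of rounds:
\begin{enumerate}
\item with probability $\theta$, $f$ is the identity and $a$ is uniform;
\item with probability $\theta$, $f$ is a random retraction and $a$ is uniform in $T$;
\item with probability $1-2\theta$, $f$ is a random retraction and $a$ is uniform outside $T$.
\end{enumerate}
\end{definition}

\subsection{Classical Gates}
\begin{proposition}\label{retrC}
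The Retraction Game has $\wci=1$ and $\wcr=2\theta$.
\begin{proof}
Alice writes $a$. If Bob applies $f$, they always win. If he does nothing, they win exactly the rounds of types 1 and 2. Proposition~\ref{retrQ} shows that no reversible strategy does better.
\end{proof}
\end{proposition}

\subsection{Quantum Gates}
\begin{proposition}\label{retrQ}
No quantum reversible strategy wins the Retraction Game with probability above $2\theta$.
\begin{proof}
We show that whatever is gained in rounds of type 3 is paid for in the other two. After a common rotation of all states and bases, Bob uses the rectilinear basis when $f$ is the identity. Let $(e_m)$ be his basis for a random retraction, and put
\[ \varphi_a':=\varphi_a-\braket{a}{\varphi_a}\ket a\,,\qquad e_t':=e_t-\braket{t}{e_t}\ket t\,. \]
The conditional probabilities of losing in rounds of types 1 and 2 are
\[ \varepsilon=\frac1d\sum_a\|\varphi_a'\|^2\,,\qquad \delta=\E\frac1r\sum_{t\in T}\big(1-|\braket{e_t}{\varphi_t}|^2\big)\,. \]
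The triangle inequality for the trace distance gives $\|e_t'\|\le\|\varphi_t'\|+(1-|\braket{e_t}{\varphi_t}|^2)^{1/2}$. Hence
\[ \eta:=\E\frac1r\sum_{t\in T}\|e_t'\|^2\le2(\varepsilon+\delta)\,. \]

Let $w$ be the conditional probability of winning in type 3. For all $t$ and $a$,
\[ |\braket{e_t}{\varphi_a}|^2\le3\big(|\braket{t}{\varphi_a}|^2+|\braket{e_t'}{a}|^2+|\braket{e_t'}{\varphi_a'}|^2\big)\,. \]
We set $t=f(a)$, sum over $a\notin T$ and take expectations. This gives $(d-r)w\le3(\Sigma_1+\Sigma_2+\Sigma_3)$, with one sum for each of the three terms.

Given that $a\notin T$, the value $f(a)$ is uniform on $[d]\setminus\{a\}$. So $\Sigma_1=(d-r)\varepsilon/(d-1)\le\varepsilon$. Grouping the terms by $t$ gives $\Sigma_2\le r\eta$.

For the last sum, define
\[ S:=\sum_a\ketbra{\varphi_a'}\,,\qquad S_t:=\sum_{a\notin T,\,f(a)=t}\ketbra{\varphi_a'}\,, \]
so that $\tr S_t\le\tr S=\varepsilon d$ and $\Sigma_3=\E\sum_t\ev{S_t}{e_t'}$. Fix $T$ and $t\in T$. Each $a\notin T$ contributes to $S_t$ independently with probability $1/r$. By Lemma~\ref{lieb}, $S_t\le(2/r)S+2L\Id$ except with probability $1/d$. In the exceptional case we use $\ev{S_t}{e_t'}\le\varepsilon d$. The matrix with columns $e_t'$ is a difference of two contractions, so $\sum_t\ketbra{e_t'}\le4\Id$. Therefore
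\[ \Sigma_3\le8\varepsilon d/r+2Lr\eta+r\varepsilon\,. \]

Altogether,
\[ w\le\frac{3(1+3r+4Lr+8d/r)}{d-r}(\varepsilon+\delta)=(36+o(1))\sqrt{L/d}\,(\varepsilon+\delta)\le\theta(\varepsilon+\delta)\,. \]
The win rate is at most $\theta(1-\varepsilon)+\theta(1-\delta)+w\le2\theta$.
\end{proof}
\end{proposition}

\section{Quantum Advantage But No Irreversibility Advantage: EI-KV*}\label{secKV}
Here $d$ is a power of two, and we identify $[d]$ with the field $\mathbb F_d$. The additive characters $\chi_m(s):=(-1)^{\operatorname{Tr}(ms)}$ are $d$ orthogonal vectors in $\{\pm1\}^d$. We write $\circ$ for the entrywise product, and set $\nu:=1/L$ and $\theta:=27/d$.

\begin{definition}\rm
In the {\it erasure-immune Khot--Vishnoi game} (EI-KV*), the referee draws a uniform $x\in\{\pm1\}^d$ and a uniform label $\ell\in\mathbb F_d$. He then draws $w\in\{\pm1\}^d$ and a target $j\in\mathbb F_d$ in one of two ways.
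\begin{enumerate}
\item {\it Signal round}, with probability $1-\theta$: $j$ is uniform and $w=\pm\,x\circ z$. The sign is uniform, and the entries of $z\in\{\pm1\}^d$ are independent with mean $\nu$.
\item {\it Label round}, with probability $\theta$: $j=\ell$ and $w$ is uniform.
\end{enumerate}
Finally, he draws $u,v\in\mathbb F_d^7$ uniformly subject to
\[ u*v:=u_0+v_0+\textstyle\sum_{i=1}^6u_iv_i=j\,. \]
Alice receives $a=(x,\ell,u)$. Bob receives $b=(y,v)$, where $y:=w\circ\chi_j$. The winning output is $u*v$.
\end{definition}

The label rounds make it costly for classical players to do anything other than forward $\ell$. The strings $u,v$ only serve to make the target a function of the inputs. The next lemma shows that they are of little use to the players.

Call a round {\it decoupled} if $u$ and $v$ are replaced by independent uniform strings, with the target still $j$. Let $P_{\rm sig}$ and $P_{\rm lab}$ be the probabilities of outputting $j$ in decoupled signal and label rounds. In both, $(x,\ell,u)$ is uniform, $(w,j,v)$ is uniform, and $j$ is independent of $b$. From now on, all probabilities refer to decoupled rounds. We view $\rho=\rho_a$ as a function of $(x,\ell,u)$ and $M=M_{b,j}$ as a function of $(w,j,v)$, and define
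\[ V_A^2:=\E\|\rho-\E_u\rho\|_2^2\,,\qquad V_B^2:=\E\|M-\E_vM\|_2^2\,. \]

\begin{lemma}\label{decouple}
The win rate of any strategy differs from $(1-\theta)P_{\rm sig}+\theta P_{\rm lab}$ by at most $V_AV_B/d^2$.
\begin{proof}
Given $j$, the true law of $(u,v)$ has density $\sum_{c\in\mathbb F_d}\chi_c(u*v-j)$ with respect to the uniform law. The term $c=0$ gives the decoupled rounds. For $c\ne0$, the kernel $\chi_c(u*v-j)$ has mean zero in $u$ and in $v$. It is the tensor product of a rank-one $d\times d$ sign matrix and a $d^6\times d^6$ Hadamard matrix, so its norm as an averaging operator is $d\cdot d^3/d^7=d^{-3}$. Its contribution for fixed $(x,\ell,w,j)$ is thus at most
\[ d^{-3}\big(\E_u\|\rho-\E_u\rho\|_2^2\big)^{1/2}\big(\E_v\|M-\E_vM\|_2^2\big)^{1/2} \]
in absolute value. Sum over $c$ and apply the Cauchy--Schwarz inequality.
\end{proof}
\end{lemma}

\subsection{Classical Gates}
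\begin{proposition}\label{kvC}
EI-KV* has $\wcr=\wci=\theta+(1-\theta)/d$.
\begin{proof}
This rate is reached when Alice writes $\ell$ and Bob does nothing. Now take any classical strategy $(g,f_b)$, and let $\delta:=1-P_{\rm lab}$. In a decoupled label round, $a$ and $b$ are independent. So there is a $b_0$ with $\Pr_a(f_{b_0}(g(a))\neq\ell)\le\delta$.

At most $\delta d$ labels have no preimage under $f_{b_0}$, and hence at most $\delta d$ have several. We rename the messages so that each label with a unique preimage is its own preimage. Then
\[ \varepsilon:=\Pr(g(a)\ne\ell)\le2\delta\,,\qquad \varepsilon':=\Pr(f_b(\ell)\ne\ell)\le\delta+\varepsilon\le3\delta\,, \]
where $b$ and $\ell$ are independent and uniform. Comparing $\rho$ with $\ketbra{\ell}$ and $M$ with $\ketbra{j}$ gives $V_A^2\le2\varepsilon$ and $V_B^2\le2\varepsilon'$. Thus $V_AV_B/d^2\le6\delta/d^2\le\delta/d$.

A signal round can be won in three ways.

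\paragraph{Case $g(a)=j$} This has probability $1/d$, since $j$ is independent of $a$.

\paragraph{Case $g(a)=\ell\neq j$} Winning requires $f_b(\ell)=j\ne\ell$. This has probability $\varepsilon'/d$, since $j$ is independent of $(\ell,b)$.

\paragraph{Case $g(a)\notin\{\ell,j\}$} Define $\alpha_i(x):=\Pr(g(a)=i\ne\ell\mid x)$ and $\beta_i(w):=\Pr(f_b(i)=j\neq i\mid w)$. Their means satisfy $\sum_i\bar\alpha_i=\varepsilon$, $\sum_i\bar\beta_i=\varepsilon'$ and $\bar\beta_i\le1/d$. The probability of winning in this case is $\sum_i\E\,\alpha_i(x)\beta_i(w)$.

Put $p:=1+\nu$. Two-function hypercontractivity~\cite[Ch.~10]{odonnell} states that $\E\,\alpha(x)\beta(x\circ z)\le(\E|\alpha|^p)^{1/p}(\E|\beta|^p)^{1/p}$. The random sign in $w$ does not affect this bound. As our functions take values in $[0,1]$, H\"older's inequality gives
\[ \sum_i\E\,\alpha_i\beta_i\le\sum_i(\bar\alpha_i\bar\beta_i)^{1/p}\le\Big(\sum_i\bar\alpha_i\Big)^{1/p}\Big(\sum_i\bar\beta_i^{1/\nu}\Big)^{\nu/p}\le\varepsilon^{1/p}\big(\varepsilon'd^{1-1/\nu}\big)^{\nu/p}\le3\delta\,d^{-1+2\nu}=\frac{3e^2\delta}{d}\,. \]

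The three cases add up to $P_{\rm sig}\le(1+26\delta)/d$. By Lemma~\ref{decouple}, the win rate is at most
\[ \frac{1-\theta}{d}+\frac{26\delta}{d}+\theta(1-\delta)+\frac\delta d=\theta+\frac{1-\theta}{d}\,.\qedhere \]
\end{proof}
\end{proposition}

\subsection{Quantum Gates}
\begin{proposition}\label{kvQ}
EI-KV* has $\wqr=\wqi=1/d+(1-\theta)\nu^2(1-1/d)$.
\begin{proof}
Alice prepares $x/\sqrt d$, and Bob measures in the basis $(y\circ\chi_m/\sqrt d)_m$. The outcome $j$ has probability $(x\cdot w)^2/d^2$. Its mean is $1/d+\nu^2(1-1/d)$ in signal rounds and $1/d$ in label rounds, which gives the stated rate.

For an arbitrary strategy, note that $\E M=\Id/d$. Let $A_1,A_2$ be the root-mean-square Hilbert--Schmidt norms of $\E[\rho|x]-\E\rho$ and $\E[\rho|\ell]-\E\rho$. Let $B_1,B_2$ be those of $\E[M|w]-\Id/d$ and $\E[M|j]-\Id/d$. The functions $\E\rho$, $\E[\rho|x]-\E\rho$, $\E[\rho|\ell]-\E\rho$ and $\rho-\E_u\rho$ are mutually orthogonal, and likewise for $M$. We have $\|\rho\|_2^2\le1$ and $\|\E\rho\|_2^2\ge1/d$, as well as $\E\|M\|_2^2\le\E\tr M=1$ and $\|\E M\|_2^2=1/d$. Hence
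\[ A_1^2+A_2^2+V_A^2\le1-1/d\,,\qquad B_1^2+B_2^2+V_B^2\le1-1/d\,. \]

In a signal round, $P_{\rm sig}=\E\tr(\E[\rho|x]\,\E[M|w])$. Averaging over $w$ given $x$ multiplies the monomial $\prod_{s\in S}w_s$ by $\nu^{|S|}$ if $|S|$ is even, and by $0$ otherwise. So $P_{\rm sig}\le1/d+\nu^2A_1B_1$. In a label round, $P_{\rm lab}=\E\tr(\E[\rho|\ell]\,\E[M|j])\le1/d+A_2B_2$. By Lemma~\ref{decouple}, the win rate is at most
\[ 1/d+(1-\theta)\nu^2A_1B_1+\theta A_2B_2+d^{-2}V_AV_B\,. \]
The largest of the three coefficients is $(1-\theta)\nu^2$, and the Cauchy--Schwarz inequality concludes the proof.
\end{proof}
\end{proposition}

Propositions~\ref{retrC}--\ref{kvQ} prove Theorem~\ref{thm1}.

\section{From Examples To All Games: Three Simulations}\label{secUp}

\subsection{How Much Can Erasure Help Classical Players?}
\begin{proposition}\label{upC}
Every game satisfies $\wci\le O(\sqrt{d/\log d})\,\wcr$.
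\begin{proof}
Fix a classical strategy and inputs $a,b$. Let $x:=g(a)$ and $m:=f_b(x)$, and let $k$ be the size of the fibre $f_b^{-1}(m)$. Put $\lambda:=L/5$ and $s:=\sqrt{\lambda d}$. If $k\ge s$, the blind strategy outputs $m$ with probability $k/d\ge\sqrt{\lambda/d}$.

For smaller fibres we use one reversible strategy for each power of two $K\le s$. Let $n:=\lfloor d/K\rfloor$. The players share a uniformly random map $h:[d]\to[n]$, and Alice writes $h(x)$. Bob considers the fibres of $f_b$ with size in $[K,2K)$, of which there are at most $n$. Each of them {\it claims} the value that $h$ takes most often on it, with ties broken at random. If a value is claimed by exactly one fibre, Bob maps it to that fibre's output. He completes this injection to a permutation.

Suppose that $K\le k<2K$, and let $Z$ be the multiplicity of the value claimed by the fibre of $x$. By symmetry, $h(x)$ is that value with probability $\E Z/k$. The other claims are independent and uniform, so all of them miss it with probability at least $(1-1/n)^{n-1}\ge1/e$. The output is therefore $m$ with probability at least $\E Z/(2eK)$.

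We show by a balls-into-bins estimate that $\E Z\ge\lambda\sqrt u/4$, where $u:=K/s\le1$. Let $t:=\lfloor\lambda\sqrt u\rfloor$. If $t\le1$, the bound follows from $Z\ge1$. Otherwise $K\ge4s/\lambda^2\ge t$, and the fibre contains $t$ disjoint groups of size $\lfloor K/t\rfloor\ge K/(2t)$. Since $K/(2tn)\ge u^2\lambda/(2t)\ge u^{3/2}/2$, a given group hits a given value with probability at least $1-\exp(-u^{3/2}/2)\ge u^{3/2}/e$. All $t$ groups hit that value with probability
\[ q\ge\exp\!\big(-\lambda\sqrt u\,(1+3\ln(1/\sqrt u))\big)\ge e^{-2\lambda}=d^{-2/5}\ge1/n\,. \]
For two different values these events are negatively correlated, because $1-2/n\le(1-1/n)^2$ and the groups are independent. By the second-moment method, some value is hit by all groups with probability at least $nq/(1+nq)\ge1/2$. Thus $\E Z\ge t/2\ge\lambda\sqrt u/4$.

The strategy for $K$ therefore outputs $m$ with probability at least $\sqrt{\lambda/d}/(8e\sqrt{K/s})$. In Observation~\ref{obs}, we give it the weight $8e\sqrt{K/s}\sqrt{d/\lambda}$, and we give the blind strategy the weight $\sqrt{d/\lambda}$. Since $\sum_K\sqrt{K/s}<4$, the total weight is $O(\sqrt{d/L})$.
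\end{proof}
\end{proposition}

\subsection{How Much Can Erasure Help Quantum Players?}
We use the dual form of the noncommutative Khintchine inequality.

\begin{lemma}[Haagerup and Musat~{\cite[Lemma~2.5]{hm}}]\label{HM}
Let $x_i$ be finitely many $d\times d$ matrices with $\sum_ix_i^\dagger x_i\le\Id$ and $\sum_ix_ix_i^\dagger\le\Id$. Let $\gamma_i$ be independent standard complex Gaussians. There is a random matrix $X$ with $\|X\|\le\sqrt2$ almost surely and $\E[\overline{\gamma_i}X]=x_i$ for all $i$.
\end{lemma}

\begin{proposition}\label{upQ}
For every $d$, every game satisfies $\wqi\le\sqrt{2d}\,\wqr$.
\begin{proof}
Fix $b$, write $M_m$ for $M_{b,m}$, and let $k_m:=\max(1,\tr M_m)$. Decompose $M_m/k_m=\sum_i\ketbra{v_{m,i}}$. The matrices $x_{m,i}:=\ketbra{m}{v_{m,i}}$ satisfy both hypotheses of Lemma~\ref{HM}. The resulting contraction $X/\sqrt2$ is the average of two unitaries, by its singular-value decomposition. Bob applies one of the two at random.

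Alice keeps her state $\varphi$, on which the original strategy outputs $m$ with probability $P=\ev{M_m}{\varphi}$. By convexity and then Bessel's inequality, the new one does so with probability at least
\[ \frac12\E|\mel{m}{X}{\varphi}|^2\ge\frac12\sum_i|\braket{v_{m,i}}{\varphi}|^2=\frac{P}{2k_m}\,. \]
Since $P\le\min(1,\tr M_m)$, the blind strategy outputs $m$ with probability at least $Pk_m/d$. An even mixture of the two gives at least $P\big(\frac1{4k_m}+\frac{k_m}{2d}\big)\ge P/\sqrt{2d}$.
\end{proof}
\end{proposition}

\subsection{How Much Can Quantum Gates Help?}
The next simulation thresholds overlaps with shared random vectors, in the spirit of local models for noisy entangled states~\cite{almeida}.

\begin{proposition}\label{upQC}
Every game satisfies $\wqi\le O(d/\log^2d)\,\wcr$.
\begin{proof}
Let $n:=\lfloor d^{1/3}\rfloor$ and $t:=\ln n$. For a unit vector $v$ and a standard complex Gaussian vector $\gamma\in\mathbb C^d$, let $I_v(\gamma)$ be the indicator of $|\braket{v}{\gamma}|^2\ge t$. Its mean is $1/n$. The Hille--Hardy formula~\cite[Thm.~5.1]{szego} gives $\E I_vI_{v'}=\sum_{s\ge0}c_s^2|\braket{v}{v'}|^{2s}$, where $c_s:=\int_t^\infty L_s(x)e^{-x}dx$ and the $L_s$ are the Laguerre polynomials. Here $c_0=1/n$, $c_1=-t/n$ and $\sum_sc_s^2=1/n$, so
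\begin{equation}\label{cov}
\frac{t^2}{n^2}|\braket{v}{v'}|^2\le\E I_vI_{v'}-\frac1{n^2}\le\frac1n|\braket{v}{v'}|^2\,.
\end{equation}

Fix $b$, and write $M_m=\sum_{j\in J_m}\mu_j\ketbra{v_j}$ with unit vectors $v_j$, weights $\mu_j\ge0$ and disjoint index sets $J_m$. The function $h:=\frac1d\sum_j\mu_jI_{v_j}$ has mean $1/n$. By Eq.~\ref{cov} and $\sum_mM_m=\Id$, its variance is at most $1/(nd)$. Chebyshev's inequality gives $\Pr(h>2/n)\le n/d\le1/n^2$.

The players share independent vectors $\gamma_0,\dots,\gamma_{n-1}$. Alice, whose quantum state would have been $\varphi$, writes the first $i$ with $I_\varphi(\gamma_i)=1$, or $0$ if there is none. Bob treats each $i$ independently. If $h(\gamma_i)\le2/n$, he lets $i$ {\it claim} at most one output, choosing $m$ with probability $\frac n{2d}\sum_{j\in J_m}\mu_jI_{v_j}(\gamma_i)$. Otherwise $i$ claims nothing. Whenever an output is claimed by exactly one $i$, he maps $i$ to it. He completes this injection to a permutation.

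Let $P:=\ev{M_m}{\varphi}$. By Eq.~\ref{cov}, a given $i$ passes Alice's test and claims $m$ with probability at least
\[ \frac n{2d}\sum_{j\in J_m}\mu_j\Big(\E I_\varphi I_{v_j}-\frac1{n^2}\Big)\ge\frac{t^2P}{2dn}\,. \]
Suppose that $\tr M_m\le2d/n$. Any other index passes Alice's test or claims $m$ with probability at most $1/n+\tr M_m/(2d)\le2/n$. None does so with probability at least $(1-2/n)^{n-1}\ge1/9$. Summing over $i$, the output is $m$ with probability at least $t^2P/(18d)$. If instead $\tr M_m>2d/n$, the blind strategy outputs $m$ with probability above $2/n\ge t^2P/(18d)$. Observation~\ref{obs} gives $\wqi\le(36d/t^2)\,\wcr$.
\end{proof}
\end{proposition}

\section{Removing the Logarithm: The Subspace Game}\label{secSub}
Propositions~\ref{upC} and~\ref{upQ} differ by a factor $\sqrt{\log d}$. We now show that this difference is real. The game is a many-output version of the vector-in-subspace problem, which Klartag and Regev~\cite{kr} also analyzed by harmonic expansion.

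\begin{definition}\rm
Let $r:=\lfloor\sqrt d\rfloor$. In the {\it Subspace Game}, Bob receives a Haar-random tuple of mutually orthogonal $r$-dimensional subspaces $V_0,\dots,V_{r-1}$ of $\mathbb R^d$. Alice receives a uniform unit vector $\psi\in V_J$, where $J\in[r]$ is uniform. The winning output is $J$.
\end{definition}

To make the inputs finite, we round $\psi$ and the tuple of projectors $(P_j)$ to nets of precision $1/10$, in Euclidean and operator norm respectively. The rounded inputs satisfy $\|P_J'\psi'\|^2\ge0.64$, so they still determine $J$. Preparing $\psi'$ and measuring the $P'_j$ shows that $\wqi\ge0.64$. Any strategy for the rounded game is a measurable strategy for the continuous one, and we bound the latter.

\begin{proposition}\label{sub}
The Subspace Game has $\wqr=O(1/\sqrt d)$.
\end{proposition}

We first fix notation. Let $e:=e_J$ be Bob's basis vector for the winning output. His basis is orthonormal and $J$ is independent of his input, so
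\begin{equation}\label{flat}
\E\ketbra{e}\le\Id/r\,.
\end{equation}
We can generate $V_J$ as the column span of a standard real Gaussian $d\times r$ matrix $G$. We can then take $\psi=Gu/\|Gu\|$, where $u$ is a uniform unit vector of $\mathbb R^r$ independent of $(G,e)$. Write $\varphi(g)$ for Alice's state on input $g/\|g\|$. The win rate is $\E|\braket{e}{\varphi(Gu)}|^2$. Define
\[ Y_{st}:=\E\big[(GG^{\mathsf T}-r\Id)_{st}\ketbra{e}\big]\,,\qquad Y:=\sum_{s,t}\ketbra{s}{t}\otimes Y_{st}\,,\qquad Q_Y(g):=\sum_{s,t}(g_sg_t-\delta_{st})Y_{st}\,. \]
The blocks $Y_{st}=Y_{ts}$ are Hermitian. Below, $g$ is a standard Gaussian vector of $\mathbb R^d$.

We use Gaussian hypercontractivity~\cite[Chs.~9 and~11]{odonnell} in the following form. A polynomial $F$ of degree 2 in Gaussian variables satisfies $(\E\|F\|_2^q)^{1/q}\le(q-1)(\E\|F\|_2^2)^{1/2}$ for $q\ge2$. The matrix-valued case follows from the scalar one by Minkowski's inequality.

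\begin{lemma}\label{Ybounds}
We have $\|Y\|\le68$ and $\|Y\|_2\le5L^2$.
\begin{proof}
Take a unit vector $\kappa=\sum_s\ket s\otimes\kappa_s$, and let $K$ be the matrix with columns $\kappa_s$, so that $\|K\|_2=1$. Then
\[ \ev{Y}{\kappa}=\E\|e^\dagger KG\|^2-r\,\E\|e^\dagger K\|^2\,, \]
and $r\,\E\|e^\dagger K\|^2\le1$ by Eq.~\ref{flat}. It remains to bound the first term by $68$.

The matrix $B:=(\Id+rKK^\dagger)^{-1/2}K$ satisfies $\|B\|_2\le1$ and $\|B\|\le r^{-1/2}$, and
\[ \|e^\dagger KG\|^2\le(1+r\|e^\dagger K\|^2)\,\|BG\|^2\,. \]
For real $B$, the Chevet--Gordon inequality states that $\E\|BG\|\le\|B\|_2+\sqrt r\|B\|$~\cite[Sec.~8.7]{vershynin}. Splitting our $B$ into real and imaginary parts gives $\E\|BG\|\le4$. The Gaussian Poincar\'e inequality bounds the variance of $\|BG\|$ by $\|B\|^2\le1/r$. Now $\|BG\|^2\le32+2(\|BG\|-\E\|BG\|)^2$, and the factor $1+r\|e^\dagger K\|^2$ is at most $1+r$ and has mean at most $2$. So the first term is at most $64+2(1+r)/r\le68$.

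For the second bound, assume $Y\ne0$ and let $Q:=Q_Y/\|Y\|_2$. Then $\E Q(g)=0$ and $\E\|Q(g)\|_2^2=2$. With $g_1,\dots,g_r$ now denoting the columns of $G$, the definition of $Y$ gives
\[ \|Y\|_2=\E\sum_{i=1}^r\ev{Q(g_i)}{e}\,. \]
Let $\tau:=4L$. Let $Q'$ equal $Q$ when $\|Q\|_2\le\tau$, and $0$ otherwise. Hypercontractivity with $q=L$ gives $\E\|Q-Q'\|_2\le\tau(\sqrt2L/\tau)^L\le\tau/d$. In particular, $\|\E Q'\|\le\tau/d$. Lemma~\ref{lieb}, applied to the matrices $Q'(g_i)/\tau$, gives
\[ \sum_iQ'(g_i)\le r\,\E Q'+(r/\tau)\,\E Q'^2+\tau\Lambda\Id\,,\qquad\E\Lambda\le L\,. \]
Using Eq.~\ref{flat} on the middle term, we get $\|Y\|_2\le2r\tau/d+2/\tau+\tau L\le5L^2$.
\end{proof}
\end{lemma}

The next lemma is a moment computation of the kind used for matrix chaos~\cite{chaos}. It isolates the two pairings that dominate.

\begin{lemma}\label{wick}
Let $Z=\sum_{s,t}\ketbra{s}{t}\otimes Z_{st}$ have Hermitian blocks $Z_{st}=Z_{ts}$. Suppose that $\|Z\|\le68$, $\|Z\|_2\le5L^2$ and $\|\sum_{s,t}Z_{st}^2\|\le(5L^2)^2/n$, where $n:=\lfloor r^{1/3}\rfloor$. Then $\E\|Q_Z(g)\|=O(1)$.
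\begin{proof}
Let $g'$ be an independent copy of $g$, and let $R:=\sum_{s,t}Z_{st}g_sg_t'$. By the symmetry of the blocks, $Q_Z(g)-Q_Z(g')$ has the same law as $2R$. Jensen's inequality gives $\E\|Q_Z(g)\|\le2\E\|R\|$.

Let $p:=\lceil\ln L\rceil\ge2$. Wick's formula writes $\E\tr R^{2p}$ as a sum over at most $(2p)^{2p}$ couples $(\pi,\pi')$ of pairings of $2p$ copies of $Z$. In each term, the matrix indices link the copies in a cycle, $\pi$ links their $s$-indices, and $\pi'$ links their $t$-indices. No copy is linked to itself. Any contraction of tensors with that property is bounded by the product of their Hilbert--Schmidt norms, by repeated use of the Cauchy--Schwarz inequality.

Suppose that two neighbours on the cycle are paired by neither $\pi$ nor $\pi'$. We merge them into the tensor $(Z_{st}Z_{s't'})$, which is not linked to itself either. Its squared norm is $\tr\big[(\sum Z_{st}^2)^2\big]\le(5L^2)^4/n$. The term is then at most $(5L^2)^{2p}/\sqrt n$ in absolute value.

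Otherwise $\pi$ and $\pi'$ cover all $2p$ edges of the cycle, and are its two perfect matchings. There are two such terms. As $Z_{st}=Z_{ts}$, each equals $\tr Z^{2p}\le68^{2p-2}\cdot25L^4$. Hence
\[ \E\tr R^{2p}\le50\cdot68^{2p-2}L^4+(10pL^2)^{2p}/\sqrt n\,. \]
The last term is $\exp(O(\ln^2L))\,d^{-1/12}=o(1)$. Since $L^4\le e^{4p}$, taking the $2p$-th root gives $\E\|R\|=O(1)$.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{sub}]
The positive matrix $\sum_{s,t}Y_{st}^2$ has trace $\|Y\|_2^2$. Let $\Pi_0$ project on its $n=\lfloor r^{1/3}\rfloor$ top eigenvectors, and let $\Pi_1:=\Id-\Pi_0$. The win rate is at most $2w(\Pi_0)+2w(\Pi_1)$, where
\[ w(\Pi):=\E|\mel{e}{\Pi}{\varphi(Gu)}|^2\,. \]

Fix $\Pi$, and expand $F(g):=\Pi\ketbra{\varphi(g)}\Pi$ into its Hermite components $F_k$ of degree $k$. We have $\sum_k\E\|F_k\|_2^2\le1$. Put $\bar F_k(G):=\E_uF_k(Gu)$, so that $w(\Pi)=\sum_k\E\ev{\bar F_k}{e}$. For fixed unit vectors $u$ and $u'$, the vectors $Gu$ and $Gu'$ are standard Gaussians with correlation $u\cdot u'$. So the $\bar F_k$ are mutually orthogonal, and
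\[ \E\|\bar F_k\|_2^2=\E(u\cdot u')^k\;\E\|F_k\|_2^2\,, \]
with $u,u'$ now independent and uniform. The factor $\E(u\cdot u')^k$ vanishes for odd $k$, equals $1/r$ for $k=2$, and is at most $3/r^2$ for $k\ge4$. The term $k=0$ contributes at most $1/r$ by Eq.~\ref{flat}, and the terms $k\ge4$ together contribute at most $\sqrt3/r$. Thus
\[ w(\Pi)\le3/r+\E\ev{\bar F_2}{e}\,. \]

\paragraph{Case $\Pi=\Pi_0$}
Eq.~\ref{flat} gives $\E\|\Pi_0e\|^2\le n/r$. By H\"older's inequality and hypercontractivity with $q=4$,
\[ \E\ev{\bar F_2}{e}\le\big(\E\|\bar F_2\|_2^4\big)^{1/4}\big(\E\|\Pi_0e\|^{8/3}\big)^{3/4}\le3r^{-1/2}(n/r)^{3/4}\le3/r\,. \]

\paragraph{Case $\Pi=\Pi_1$}
We have $F_2(g)=\sum_{s,t}(g_sg_t-\delta_{st})C_{st}$, with $C_{st}:=\frac12\E[(g_sg_t-\delta_{st})F(g)]$. Therefore $\bar F_2=\frac1r\sum_{s,t}(GG^{\mathsf T}-r\Id)_{st}C_{st}$. Setting $Z_{st}:=\Pi_1Y_{st}\Pi_1$, we find
\[ \E\ev{\bar F_2}{e}=\frac1r\sum_{s,t}\tr(C_{st}Y_{st})=\frac1{2r}\E\ev{Q_Z(g)}{\varphi(g)}\le\frac1{2r}\E\|Q_Z(g)\|\,. \]
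Compressing $Y$ increases neither of its norms, and $\sum Z_{st}^2\le\Pi_1(\sum Y_{st}^2)\Pi_1\le(\|Y\|_2^2/n)\Id$. By Lemmas~\ref{Ybounds} and~\ref{wick}, the right-hand side above is $O(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Item 1 follows from Proposition~\ref{upC} and the Retraction Game. Item 2 follows from Propositions~\ref{upQ} and~\ref{sub}. In item 3, the largest of the four ratios is $\wqi/\wcr$, which Proposition~\ref{upQC} bounds. The smallest is $\wqr/\wci$, for which EI-KV* gives the lower bound when $d$ is a power of two.

For other $d$, we play EI-KV* for the power of two $d'\in(d/2,d)$, and let the extra outputs lose. This does not lower $\wqr$. It at most doubles $\wci$, because the $d$ messages split into two sets of size at most $d'$, and the rounds won on each set can be won by a strategy of dimension $d'$.
\end{proof}

\section{When Does Balance Give Erasure Immunity?}\label{secBal}
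Call a game {\it balanced} if, for every $b$, the weight $q_{b,m}:=\sum_ap_{a,b}W_{a,b}^{(m)}$ does not depend on $m$. Proposition~6 of Ref.~\cite{crw} states that balanced games with $d=2$ have $\wci=\wcr$. We settle the two extensions left open there.

\begin{proposition}\label{bal}
Balanced games with $d=2$ have $\wqi=\wqr$. For every $d\ge3$, some balanced game has $\wqr<\wci=1$.
\begin{proof}
Let $d=2$. Fix Alice's pure states and an input $b$, and put $D_m:=\sum_ap_{a,b}W_{a,b}^{(m)}\rho_a$. Bob maximizes $\tr D_1+\tr(M_{b,0}(D_0-D_1))$. Balance makes $D_0-D_1$ traceless, with eigenvalues $\pm\mu$ for some $\mu\ge0$. So a rank-one projector is optimal, and a unitary implements it.

For $d\ge3$, let $b$ be a uniform bit. If $b=0$, then $a\in[d]$ is uniform and the output must be $a$. If $b=1$, then $a$ is $0$, $1$ or $2$ with probabilities $1/4$, $1/4$ and $1/2$. The output must then be $0$ for $a\in\{0,1\}$, and nonzero for $a=2$. This game is balanced, and classical players always win it when Alice writes $a$. A perfect unitary strategy would need $\varphi_0\perp\varphi_1$ for $b=0$, and would need to map both states to $\ket0$ for $b=1$. This is impossible, and $\wqr<1$ by compactness.
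\end{proof}
\end{proposition}

The EI-CHSH* game of Ref.~\cite{crw} is balanced. Its quantum (ir)reversible win rate, left blank there, is therefore Tsirelson's bound $1/2+\sqrt2/4$. In high dimension, balance does not even limit the size of the erasure advantage.

\begin{proposition}
Theorem~\ref{thm2} remains true when restricted to balanced games.
\begin{proof}
Take any game and let $\mu_b:=\max_mq_{b,m}$. Bob can reach $\sum_b\mu_b$ with permutations while Alice does nothing, so $\sum_b\mu_b\le\wcr$. Slice the nonnegative vector $(\mu_b-q_{b,m})_m$ into its level sets. This writes it as $\sum_{i\in[d]}c_{b,i}\mathbf 1_{S_{b,i}}$, with $c_{b,i}\ge0$ and $\sum_ic_{b,i}\le\mu_b$.

Give Alice $d$ new inputs $\bot_i$. Let the pair $(\bot_i,b)$ have weight $c_{b,i}$ and winning set $S_{b,i}$. The new game is balanced. Before the prior is renormalized, each of the four win rates $\omega$ has become a number in $[\omega,\omega+\wcr]\subset[\omega,2\omega]$. Every ratio is thus preserved within a factor~$2$.
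\end{proof}
\end{proposition}

\end{document}
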